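\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}

\renewcommand{\Pr}{\operatorname*{\mathbb{P}}}
\newcommand{\Exp}{\operatorname*{\mathbb{E}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\muhat}{\hat{\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of Optimal Sub-Gaussian Mean Estimation in $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lee and Valiant proved that the mean of any real-valued distribution with finite, unknown variance $\sigma^2$ can be estimated from $n$ samples, with failure probability $\delta$, to the Gaussian accuracy $\sigma(1+o(1))\sqrt{2\log(1/\delta)/n}$. We give a short, self-contained proof of this theorem for their original estimator. The proof bounds one product from above and from below, and compares the two bounds. The estimator's two data-dependent parameters enter this product only through the coefficients of a linear function of a \emph{fixed} nonnegative random variable. Hence one event controls all values of both parameters, with no mesh and no Lipschitz estimates. The argument also gives a smaller $o(1)$ term, namely $O\big(\frac{1}{\log(1/\delta)}+\frac{\log(1/\delta)}{n}\big)$.
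\end{abstract}

\section{Introduction}

How accurately can we estimate the mean of a real-valued distribution from independent samples, knowing only that its variance is finite? Lee and Valiant~\cite{LV} gave the answer: up to a $1+o(1)$ factor, as accurately as if the distribution were Gaussian. Their estimator takes three lines to describe, but its analysis is delicate, because it averages terms that are coupled through a center and a scale, both computed from the same data. This paper gives an analysis in which that coupling needs almost no attention.

\subsection{The Model and Main Result}

We observe $X=(x_1,\dots,x_n)$, drawn i.i.d.\ from an unknown distribution $D$ on $\Real$ with mean $\mu$ and variance $\sigma^2<\infty$. An estimator receives $X$ and a failure probability $\delta$, and nothing else. Logarithms are natural, and throughout we write
\[L=\log\tfrac1\delta .\]
We prove the main theorem of~\cite{LV} in the following quantitative form. The estimator is recalled in Section~\ref{sec:estimator}.

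\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, whenever $4\le L\le cn$ and $D$ has finite variance, the output $\muhat$ of Estimator~\ref{alg:main} satisfies
\[
|\muhat-\mu|\le\sigma\left(1+O\Big(\frac1L+\frac Ln\Big)\right)\sqrt{\frac{2L}{n}}
\]
with probability at least $1-\delta$, where the implied constant is universal. In particular, the error is at most $\sigma(1+o(1))\sqrt{2L/n}$ as $(L/n,\delta)\to(0,0)$, uniformly in $D$. No estimator improves on this guarantee by more than a $1+o(1)$ factor, even for Gaussians of known variance.
\end{theorem}

For comparison, the analysis in~\cite{LV} gives the remainder $O\big(\frac{\log L}{L}+\sqrt{L/n}\big)$.

\subsection{Our Approach}

Normalize $D$ to have mean $0$ and variance $1$, and let $\eps\approx\sqrt{2L/n}$ be the target error. To show that $\muhat$ does not exceed $\eps$ by much, we study the product
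\begin{equation}\label{eq:product}
\prod_{i=1}^n\big(A+B(1+\eps x_i)^2\big),\qquad A,B\ge0 .
\end{equation}
For fixed $A,B$, Markov's inequality says that this product is unlikely to be much larger than its expectation. In fact the same bound holds for all $A,B$ simultaneously (Lemma~\ref{lem:upper}). On the other hand, on \emph{every} data set, some choice of $A,B$ gives a lower bound on the product that grows exponentially with $\muhat$ (Lemma~\ref{lem:lower}). Comparing the two bounds proves the theorem.

\subsection{Motivation: Completing the Square}

The form of the product~\eqref{eq:product} comes from an idealized case in which nothing is learned from the data.

\begin{example}
Let $D$ have mean $0$ and variance $1$, and put $\eps=\sqrt{2L/n}$ and $z_i=\eps x_i$. Suppose that the estimator uses the true mean as its center, and sets its scale from the true variance. Its output then satisfies $n\eps\muhat=\sum_i z_i(1-w_i)$ with $w_i=\min(z_i^2/6,1)$. The case $s=\frac12$ of Lemma~\ref{lem:scalar} below says that
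\[
z_i(1-w_i)\le\log\big(1+z_i+\tfrac12z_i^2\big).
\]
From here we can follow Catoni~\cite{Catoni}. The product of these $n$ quadratics has expectation $(1+\eps^2/2)^n\le e^L$, so it is at most $e^{2L}$ with probability at least $1-\delta$. On that event, $\muhat\le 2L/(n\eps)=\eps$.
\end{example}

Now complete the square: $1+z+\frac12z^2=\frac12+\frac12(1+z)^2$. It turns out that any other scale can be handled by replacing the equal mixture with $1-s+s(1+z)^2$ for a suitable $s$. Any other nearby center can be handled by multiplying $(1+z)^2$ by a constant. Both changes stay within the family~\eqref{eq:product}.

\subsection{Key Contributions in Our Analysis}

The proof in~\cite{LV} first moves the center to the true mean, using a Lipschitz bound obtained by implicit differentiation. It then rewrites the result as a 2-parameter $\psi$-estimator, and proves a Chernoff bound at each of $\Theta(L^3)$ values of the scale. A second Lipschitz bound fills the gaps in this mesh, and two boundary cases with monotonicity arguments cover the scales outside it.

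Our contribution is the observation that all centers and all scales can be tested against the same variables $(1+\eps x_i)^2$. This removes the $\psi$-estimator, the mesh, and both Lipschitz bounds. We never need to show that the scale is likely to lie in any particular range.

Two ingredients are borrowed, and we prove both in full. Lemma~\ref{lem:upper} and its proof are due to Ming, Ramdas, Shen, Wang and Waudby-Smith~\cite{Ming}. Lemma~\ref{lem:scalar} is, after a change of variables, the scalar inequality of~\cite[Lemma~7]{LV}, and the idea of factoring its derivative also comes from there. The new variables reveal the mixture structure above. They also shorten the verification, so that the only numerical fact it uses is $1<\log4<\frac32$.

\section{Related Work}

The median-of-means estimator~\cite{NY,JVV,AMS} achieves error $O(\sigma\sqrt{L/n})$ under finite variance, with a suboptimal constant. Catoni~\cite{Catoni} obtained the optimal constant $\sqrt2$ when the variance is known or the kurtosis is bounded, and introduced the comparison with the logarithm of a quadratic that we use here. Devroye, Lerasle, Lugosi and Oliveira~\cite{DLLO} also obtained this constant under a kurtosis bound, and showed that under finite variance alone a sub-Gaussian estimator has to depend on $\delta$. Lee and Valiant~\cite{LV} removed the extra assumptions, and theirs is the work closest to ours.

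Several later papers build on their estimator. Lee, McKelvie, Song and Valiant~\cite{LMSV} proved guarantees for it under corruption and under infinite variance. Cat\~ao, Resende and Orenstein~\cite{CRO} analyzed a broad class of similar shrinkage estimators, with an independent initial estimate and without the sharp constant. Rubtsov~\cite{Rubtsov} obtained the sharp constant in dimension $d=o(L)$, building on concurrent work of Lee, Mathashery, Valiant and Wang that is discussed there. His analysis, for a different estimator, uses sample splitting, a grid of scales, and a computer-assisted scalar inequality. We know of no earlier proof of the Lee--Valiant theorem that avoids discretizing the scale.

A separate line of work studies products $\prod_i(1-s+sY_i)$ of nonnegative variables, maximized over $s$. These arise in nonparametric testing, and as the dual form of the $\mathrm{KL}_{\inf}$ statistic in bandit problems~\cite{HT}. Wang and Zhao~\cite{WZ} and Gaffke~\cite{Gaffke} conjectured that the maximum over $s$ obeys the same Markov bound as each fixed $s$. Ming et al.~\cite{Ming} proved this using a maximal inequality for demimartingales, a notion that goes back to Newman and Wright~\cite{NW}. Finally, passing to the square $(1+\eps x)^2$ is the device in the textbook proof of Cantelli's inequality.

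\section{The Estimator}\label{sec:estimator}

\begin{algorithm}[H]
\floatname{algorithm}{Estimator}
\caption{(Lee and Valiant~\cite{LV})}
\label{alg:main}
\vspace*{2mm}
\quad Inputs: samples $x_1,\dots,x_n$, and a failure probability $\delta=e^{-L}$.
\begin{enumerate}
\item Split the samples into $L$ groups of equal size, and take $\kappa$ to be a median of the group averages.
\item Choose $\alpha>0$ so that the weights $w_i=\min(\alpha(x_i-\kappa)^2,1)$ add up to $L/3$.
\item Return $\muhat=\kappa+\frac1n\sum_i(x_i-\kappa)(1-w_i)$.
\end{enumerate}
\end{algorithm}

\subsection{Meaning of the Estimator}

The estimator moves each sample a fraction $w_i$ of the way to the center $\kappa$, and then averages. The scale $\alpha$ is set so that these fractions total $L/3$.

Two conventions make it well defined on all data. In Step 1, the number of groups $k$ is $L$ rounded in either direction, and each group has at least $\lfloor n/k\rfloor$ samples. In Step 2, a solution exists by continuity unless fewer than $L/3$ samples differ from $\kappa$. In that case we take the limiting value $\alpha=\infty$, with $\infty\cdot0=0$, so that $\sum_iw_i<L/3$ and $\muhat=\kappa$.

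\subsection{Structural Properties of the Estimator}\label{sec:basic}

Write $\muhat(X,\kappa)$ for the result of Steps 2 and 3 with an arbitrary center $\kappa$. If we apply a map $x\mapsto ax+b$, with $a\ne0$, to the samples and to $\kappa$, then replacing $\alpha$ by $\alpha/a^2$ leaves the weights unchanged. Hence
\begin{equation}\label{eq:affine}
\muhat(aX+b,\,a\kappa+b)=a\,\muhat(X,\kappa)+b .
\end{equation}
Step 1 also commutes with shifts and positive rescalings. It is therefore enough to consider distributions of mean $0$ and variance $1$ and, taking $a=-1$, to bound the error on one side.

\section{Analyzing the Estimator}\label{sec:analysis}

The following proposition holds for all centers at once, so it applies in particular to a center computed from the same samples. Theorem~\ref{thm:main} follows by inserting the standard bound $\kappa^2=O(L/n)$ for the median of means. Appendix~\ref{app:main} gives the details, along with the Gaussian lower bound.

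\begin{proposition}\label{prop:main}
There is a universal constant $C$ with the following property. Let $D$ have mean $0$ and variance $1$, let $L\ge4$, and suppose that $\eps=\sqrt{2(L+C)/n}$ is at most $1$. Then, with probability at least $1-\frac\delta3$,
\[
\muhat(X,\kappa)\le(1+2\kappa^2)\,\eps\qquad\text{for all }\kappa\in[-\tfrac12,\tfrac12].
\]
\end{proposition}

We state the upper and lower bounds on the product~\eqref{eq:product}, and deduce the proposition from them. Their proofs are in the next section.

\begin{lemma}[\cite{Ming}]\label{lem:upper}
Let $Y_1,\dots,Y_n$ be independent nonnegative random variables with common mean $\nu\in(0,\infty)$, and let $t\ge1$. With probability at least $1-\frac1t$,
\[
\prod_i(A+BY_i)\le t\,(A+B\nu)^n\qquad\text{for all }A,B\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
There is a universal constant $C$ with the following property. Let $L\ge4$, $z_1,\dots,z_n\in\Real$, $\beta\in(0,\infty]$ and $w_i=\min(\beta z_i^2,1)$. Suppose that $\sum_iw_i=L/3$, or that $\beta=\infty$ and $\sum_iw_i<L/3$. Then for some $s\in(0,1)$,
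\[
\sum_i\log\big(1-s+s(1+z_i)^2\big)\ge L+\log3+2s\Big(\sum_iz_i(1-w_i)-L-C\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $C$ from Lemma~\ref{lem:lower}. The variables $Y_i=(1+\eps x_i)^2$ are independent and nonnegative, with mean $1+\eps^2$. Fix any sample on which the conclusion of Lemma~\ref{lem:upper} holds with $t=3/\delta$. The rest of the argument is deterministic.

Given $|\kappa|\le\frac12$, let $\alpha$ and $w_i$ be as in Step 2, write $\muhat=\muhat(X,\kappa)$, and set
\[
h=1+\eps\kappa\ge\tfrac12,\qquad z_i=\frac{\eps(x_i-\kappa)}{h},\qquad \beta=\frac{\alpha h^2}{\eps^2}.
\]
These choices give
\[
(1+z_i)^2=\frac{Y_i}{h^2},\qquad w_i=\min(\beta z_i^2,1),\qquad \sum_iz_i(1-w_i)=\frac{n\eps(\muhat-\kappa)}{h}.
\]
Take $s$ from Lemma~\ref{lem:lower}, and use Lemma~\ref{lem:upper} with $A=1-s$ and $B=s/h^2$. Since $L+C=n\eps^2/2$ and $\log(1+y)\le y$, we obtain
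\[
ns\left(\frac{2\eps(\muhat-\kappa)}{h}-\eps^2\right)
\le\sum_i\log\Big(1-s+\frac{sY_i}{h^2}\Big)-\log\frac3\delta
\le ns\left(\frac{1+\eps^2}{h^2}-1\right).
\]
The factor $ns$ cancels, and with it all dependence on the scale. Multiplying by $h^2$ and rearranging,
\[
2\eps h\,\muhat\le\eps^2(1+h^2)+(1-h^2+2\eps\kappa h)=\eps^2(1+h^2+\kappa^2).
\]
Finally, $1+h^2=2h+\eps^2\kappa^2$, so
\[
\muhat\le\left(1+\frac{(1+\eps^2)\kappa^2}{2h}\right)\eps\le(1+2\kappa^2)\,\eps.\qedhere
\]
\end{proof}

\section{Proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower}}

\subsection{Proof of Lemma~\ref{lem:upper}}

We follow~\cite{Ming}. The idea is to expand the product in elementary symmetric polynomials, which behave like a martingale as their degree grows.

\begin{proof}
By rescaling, assume $\nu=1$. For $S\subseteq\{1,\dots,n\}$ let $Y_S=\prod_{i\in S}Y_i$, and let $U_k$ be the average of $Y_S$ over all sets of size $k$. Thus $U_0=1$ and $\Exp U_n=1$. Since
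\[
\prod_i(A+BY_i)=\sum_{k=0}^n\binom nkA^{n-k}B^kU_k\le(A+B)^n\max_kU_k,
\]
it suffices to show that $\Pr(\max_kU_k>t)\le1/t$.

Let $I_k$ be the indicator of the event $\max_{j\le k}U_j>t$. It is a nondecreasing function of each $Y_i$. The difference $U_{k+1}-U_k$ is the average of $Y_S(Y_i-1)$ over all pairs $(S,i)$ with $|S|=k$ and $i\notin S$. For such a pair, let $I_k'$ be $I_k$ evaluated with $Y_i$ replaced by $1$. Monotonicity gives
\[Y_S(Y_i-1)I_k\ge Y_S(Y_i-1)I_k',\]
and the right side has mean $0$ by independence. Hence $\Exp[U_{k+1}I_k]\ge\Exp[U_kI_k]$. Also, $I_{k+1}-I_k$ is $0$ or $1$, and can be $1$ only when $U_{k+1}>t$. Therefore
\[
\Exp[U_{k+1}I_{k+1}]\ge\Exp[U_kI_k]+t\,\Exp[I_{k+1}-I_k].
\]
Summing over $0\le k<n$, and using $I_0=0$, gives $t\,\Exp I_n\le\Exp[U_nI_n]\le1$.
\end{proof}

\subsection{A Scalar Inequality}

Lemma~\ref{lem:lower} comes from summing the following inequality with $u=sz_i$. In the notation of~\cite[Lemma~7]{LV}, it corresponds to $a=\sqrt{12(1-s)}$, $b=6s-3$ and $y=2u/a$.

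\begin{lemma}\label{lem:scalar}
Let $0<s\le\frac34$, $u\in\Real$ and $w=\min\big(\frac{u^2}{3(1-s)},1\big)$. Then
\begin{equation}\label{eq:scalar}
\log\Big(1+2u+\frac{u^2}{s}\Big)\ge2u(1-w)+(3-6s)w .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=1-s$ and $q=1+2u+u^2/s=(1+u)^2+mu^2/s>0$.

\textbf{1)} Suppose $u^2\ge3m$. Then $w=1$ and $q\ge3m^2/s$, so it suffices to show that
\[
G(s)=\log\frac{3(1-s)^2}{s}+6s-3
\]
is nonnegative. Since $G'(s)=-\frac{(3s-1)(2s-1)}{s(1-s)}$, the minimum of $G$ on $(0,\frac34]$ is either $G(\frac13)=\log4-1$ or $G(\frac34)=\frac32-\log4$. Both are positive.

\textbf{2)} Suppose $u^2\le3m$. Then the left side of~\eqref{eq:scalar} minus the right side is
\[
F(u)=\log q-2u+\frac{u^2(2u+6s-3)}{3m}.
\]
Differentiating, and using $sq-m=(u+1)(u+2s-1)$, we get
\[
F'(u)=-\frac{2u(u+2s-1)}{sq}+\frac{2u(u+2s-1)}{m}=\frac{2u(u+1)(u+2s-1)^2}{msq}.
\]
Thus $F$ increases up to $-1$, decreases from $-1$ to $0$, and increases afterwards. For $u\ge-1$, this gives $F(u)\ge F(0)=0$. For $-\sqrt{3m}\le u<-1$, it gives $F(u)\ge F(-\sqrt{3m})$, which is nonnegative by part 1.
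\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}

Summing Lemma~\ref{lem:scalar} gives the desired bound without the terms $\log 3$ and $C$. The $\log3$, which pays for a union bound, can be absorbed into $2sC$ unless $s$ is tiny. For tiny $s$ we use a cruder inequality that has room to spare.

\begin{proof}
We first choose $C$. Let $g(u)=2u(1-\min(u^2,1))+4\min(u^2,1)$. This function is bounded, and equals $2u+O(u^2)$ near $0$. Hence there is a universal constant $C\ge2$ such that
\begin{equation}\label{eq:crude}
e^{g(u)}\le1+2u+Cu^2\qquad\text{for all }u\in\Real .
\end{equation}
Below we write $u_i=sz_i$ and $q_i=1-s+s(1+z_i)^2=1+2u_i+u_i^2/s$.

\textbf{1)} Suppose $\beta\le1/C^2$, and take $s=\sqrt\beta$. Then $w_i=\min(u_i^2,1)$ and $1/s\ge C$, so~\eqref{eq:crude} gives $\log q_i\ge2sz_i(1-w_i)+4w_i$. Summing over $i$ proves the claim, because $4\sum_iw_i=\frac43L\ge L+\log3$.

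\textbf{2)} Suppose $\beta>1/C^2$, and let $s\in(0,\frac34]$ solve
\[
\frac{s^2}{3(1-s)}=\min\big(\beta,\tfrac34\big).
\]
A solution exists because the left side increases from $0$ to $\frac34$ on this interval. Since $3(1-s)\ge\frac34$, we have $s^2\ge\frac{3}{4C^2}$, and so $2sC\ge\sqrt3>\log3$. We claim that for each $i$,
\begin{equation}\label{eq:term}
\log q_i\ge2sz_i(1-w_i)+(3-6s)w_i .
\end{equation}
For $\beta\le\frac34$, this is Lemma~\ref{lem:scalar}. For $\beta>\frac34$, we have $s=\frac34$, and $w_i$ lies between $\min(\frac34z_i^2,1)$ and $1$. The right side of~\eqref{eq:term} is affine in $w_i$, so it suffices to check these two endpoints. The first is again Lemma~\ref{lem:scalar}, and the second holds because $\log q_i\ge\log\frac14>-\frac32$.

Now sum~\eqref{eq:term} over $i$. We have $(3-6s)\sum_iw_i\ge(1-2s)L$, since either $\sum_iw_i=L/3$, or else $\sum_iw_i<L/3$ and $3-6s=-\frac32$. Thus
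\[
\sum_i\log q_i\ge L+2s\Big(\sum_iz_i(1-w_i)-L\Big),
\]
and adding the negative number $\log3-2sC$ to the right side completes the proof.
\end{proof}

\appendix

\section{Proposition~\ref{prop:main} implies Theorem~\ref{thm:main}}\label{app:main}

What remains are two standard arguments: the analysis of the median of means, and the Gaussian lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Upper bound.} If $\sigma=0$, then $\muhat=\kappa=\mu$ almost surely. Otherwise, by Section~\ref{sec:basic}, we may assume $\mu=0$ and $\sigma=1$.

Each of the $k$ groups in Step 1 has at least $n/(2k)$ samples. Let $r=\sqrt{8e^4k/n}$. By Chebyshev's inequality, a group average lies outside $[-r,r]$ with probability at most $p=e^{-4}/4$. If $|\kappa|>r$, then at least $k/2$ of these independent averages do so. Since $k\ge L-1$ and $L\ge4$,
\[
\Pr(|\kappa|>r)\le2^kp^{k/2}=e^{-2k}\le\frac\delta3 .
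\]
Choose $c$ small enough that $4\le L\le cn$ implies $r\le\frac12$ and $\eps\le1$. Apply Proposition~\ref{prop:main} to $X$ and to $-X$, and use~\eqref{eq:affine}. By a union bound over the three failure events, with probability at least $1-\delta$,
\[
|\muhat|\le(1+2r^2)\sqrt{\frac{2(L+C)}{n}}=\left(1+O\Big(\frac1L+\frac Ln\Big)\right)\sqrt{\frac{2L}{n}} .
\]

\textbf{Lower bound.} Suppose that some estimator has error at most $\tau\sigma/\sqrt n$, with probability at least $1-\delta$, on every Gaussian of variance $\sigma^2>0$. For any $\theta>\tau$, the sign of its output distinguishes the two means $\pm\theta\sigma/\sqrt n$, with both error probabilities at most $\delta$. By the Neyman--Pearson lemma, the sum of these error probabilities is minimized by the sign of the sample mean, for which each equals $\Pr(N(0,1)\ge\theta)$. Letting $\theta$ decrease to $\tau$, we get
\[
\delta\ge\Pr(N(0,1)\ge\tau)\ge\Pr(\tau\le N(0,1)\le\tau+1)\ge\frac{e^{-(\tau+1)^2/2}}{\sqrt{2\pi}} .
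\]
Hence $\tau\ge\sqrt{2L-\log(2\pi)}-1=(1-o(1))\sqrt{2L}$.
\end{proof}

\end{document}
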